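\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Commuting extensions]{Commuting extensions of symmetric matrices and their expected size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
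Any $d$ real symmetric $n\times n$ matrices can be enlarged to symmetric matrices that commute. Degani, Schiff and Tannor asked how large these have to be, and a count of parameters shows that size $(d+1)n/2-(d^2-1)/2$ is necessary in general. We prove that, for each $d\ge 3$, the count is asymptotically correct even for the worst choice of the matrices. Size $\lceil (d+1)n/2\rceil$ always suffices if $d\neq 2,4$, and size $5n/2+O(\sqrt{n\log n})$ suffices if $d=4$. Equivalently, for $k\ge 4$, any $k$ real quadratic forms with a definite linear combination are combinations of $(k/2+o(1))n$ squares. For two matrices we do not determine the asymptotics, but we lower the classical bound $2n$ to $\lfloor 5n/3\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

When an algebraic object is to be written as a sum of simple ones, a count of parameters predicts the number of summands. Even if the prediction is right for a general object, special objects may require many more. For example, two general complex $n\times n$ matrices are linear combinations of $n$ matrices of rank one, whereas some pairs need $\lfloor 3n/2\rfloor$ of them \cite{J}. In this paper we study a problem of this kind in which the summands must be real and satisfy a positivity condition.

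Let $A_1,\ldots,A_d$ be real symmetric $n\times n$ matrices. A \emph{commuting extension of size $N$} consists of pairwise commuting real symmetric $N\times N$ matrices
\[
\widetilde A_j=\begin{pmatrix} A_j & *\\ * & *\end{pmatrix},\qquad j=1,\ldots,d.
\]
Denote by $N_d(n)$ the least $N$ such that \emph{every} $d$-tuple has a commuting extension of size $N$. Degani, Schiff and Tannor \cite{DST} introduced these extensions in order to construct cubature formulas, and they raised the question of their least size. We consider the worst case of their question.

\begin{problem}\label{prob}
For fixed $d$, determine the growth of $N_d(n)$.
\end{problem}

The count of parameters in \cite{DST} leads to an expected size of about $(d+1)n/2$ (see Lemma \ref{lem:lower}). The block circulant construction given there has size $dn$. For $d=2$ it is symmetric, and for larger $d$ one gets symmetric extensions of the same size by diagonalizing the matrices one at a time. We are not aware of an earlier bound with a smaller coefficient of $n$. Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman \cite{KSW} treat pairs that need only one new row and column. If symmetry is dropped, then size $2n$ is enough for every $d$ \cite{K1}, but the resulting matrices need not be diagonalizable. Uniqueness and computation of small extensions are studied in \cite{K2,KMW}.

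Our main result solves Problem \ref{prob} for all $d\ge 3$ (see Lemma \ref{lem:lower} and Corollaries \ref{cor:main} and \ref{cor:four}).

\begin{theorem}\label{mainThm}
If $d\ge 3$, then $\lim_{n\to\infty}N_d(n)/n=(d+1)/2$. More precisely:
\begin{itemize}
\item[(a)] If $d\neq 2,4$, then, for all $n$,
\[
\frac{(d+1)n}{2}-\frac{d^2-1}{2}\ \le\ N_d(n)\ \le\ \left\lceil \frac{(d+1)n}{2}\right\rceil .
\]
\item[(b)] $N_4(n)=\frac52\, n+O(\sqrt{n\log n})$.
\end{itemize}
\end{theorem}

For two matrices we obtain only a partial answer (see Corollary \ref{cor:pairs}). The lower bound is the known one that comes from the commutator \cite{St,DST}.

\begin{theorem}\label{pairThm}
For all $n$, one has $\lfloor 3n/2\rfloor\le N_2(n)\le\lfloor 5n/3\rfloor$.
\end{theorem}

There is a more geometric way to read these statements (see Section \ref{sec:examples}).

\begin{theorem}\label{geomThm}
Let $\mathcal L$ be a $k$-dimensional space of real quadratic forms in $n$ variables, and let $q\in\mathcal L$ be positive definite. Then there are linear forms $\ell_1,\ldots,\ell_r$ such that $q=\sum \ell_i^2$ and $\mathcal L\subset\langle \ell_1^2,\ldots,\ell_r^2\rangle$, where
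\[
r\le
\begin{cases}
\lceil kn/2\rceil & \text{if } k\neq 3,5;\\
5n/2+O(\sqrt{n\log n}) & \text{if } k=5;\\
\lfloor 5n/3\rfloor & \text{if } k=3.
\end{cases}
\]
\end{theorem}

Thus, for $k\ge4$, no system of quadrics with a definite member needs substantially more squares than a general system. It is useful to compare this with what is known about maximal tensor rank. Blekherman and Teitler \cite{BT} bound the maximal rank by twice the generic rank, and Buczy\'nski and Micha\l ek \cite{BM} recently proved that the two are asymptotically equal for $n\times n\times n$ tensors. For a fixed number $k$ of slices, the bounds of \cite{AS,AL,SMS} exceed $kn/2$ by a term that is linear in $n$. None of these results controls the signs of the summands.

The case of odd $d$ is elementary. As in \cite{AS}, one splits the matrices into pencils and diagonalizes each pencil. For even $d$ this leaves one matrix over, and diagonalizing it takes $n$ squares where only $n/2$ are available. Our approach is to use the squares of one pencil a second time. They allow us to change the diagonals of all remaining matrices at no cost. If $d\ge 6$, this moves the remaining matrices close to a point where the implicit function theorem applies. For $d=4$ we reduce the problem to finding a large isotropic subspace of a nonsymmetric bilinear form. The obstruction is a signature function, and we show that it is small when the diagonals are chosen at random.

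In Section \ref{sec:squares} we pass from extensions to sums of squares and introduce an invariant $M_e(n)$ that accounts for the free diagonals. Section \ref{sec:blocks} completes the proof of Theorem \ref{mainThm}(a). In Section \ref{sec:criterion} we give a criterion for a pair of matrices to have a small extension, and we derive Theorems \ref{pairThm} and \ref{mainThm}(b). The probabilistic statement that is needed there is proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples and open questions.

\section{Sums of squares and the invariant $M_e(n)$}\label{sec:squares}

Matrices are real unless we say otherwise. We write $\Sym_n$ for the space of symmetric $n\times n$ matrices, $\|\cdot\|$ for the operator norm, and $P>0$ if $P$ is positive definite.

\begin{definition}
Let $P,A_1,\ldots,A_d\in\Sym_n$ with $P>0$. We define $N(P;A_1,\ldots,A_d)$ to be the least $r$ for which there are $v_1,\ldots,v_r\in\RR^n$ with
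\[
P=\sum_{i=1}^r v_iv_i^T\qquad\text{and}\qquad A_1,\ldots,A_d\in\langle v_1v_1^T,\ldots,v_rv_r^T\rangle .
\]
\end{definition}

This number depends only on $P$ and on the span of $P,A_1,\ldots,A_d$. It does not change under a simultaneous congruence $A\mapsto WAW^T$ with $W$ invertible.

\begin{lemma}\label{lem:dictionary}
The least size of a commuting extension of $A_1,\ldots,A_d$ is $N(I;A_1,\ldots,A_d)$. Hence $N(P;A_1,\ldots,A_d)\le N_d(n)$ for every $P>0$.
\end{lemma}

\begin{proof}
Commuting symmetric $r\times r$ matrices are exactly those of the form $O\Lambda_jO^T$, with $O$ orthogonal and each $\Lambda_j$ diagonal. Their upper left blocks are $V\Lambda_jV^T$, where $V$ consists of the first $n$ rows of $O$. The matrices $V$ that occur are those with $VV^T=I$. Take the $v_i$ to be the columns of $V$. The last assertion follows by congruence.
\end{proof}

We record the known lower bounds.

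\begin{lemma}[cf.\ \cite{DST}]\label{lem:lower}
One has
\[
N_d(n)\ \ge\ \frac{(d+1)n(n+1)}{2(n+d)}\ \ge\ \frac{(d+1)n}{2}-\frac{d^2-1}{2}
\qquad\text{and}\qquad N_2(n)\ge\left\lfloor\frac{3n}{2}\right\rfloor .
\]
\end{lemma}

\begin{proof}
Put $r=N_d(n)$. The tuples $(V,\Lambda_1,\ldots,\Lambda_d)$ with $VV^T=I$ form a manifold of dimension $rn-\binom{n+1}{2}+rd$, and a smooth map takes it onto $\Sym_n^d$. Thus $r(n+d)\ge(d+1)\binom{n+1}{2}$, which gives the first claim.

If $B_1,B_2$ are the upper right blocks of an extension of size $r$ of a pair $A_1,A_2$, then $[A_1,A_2]=B_2B_1^T-B_1B_2^T$ has rank at most $2(r-n)$. Using direct sums of noncommuting $2\times 2$ pairs, we can make this rank equal to $2\lfloor n/2\rfloor$.
\end{proof}

\begin{definition}\label{def:M}
We define $M_e(n)$ to be the least $r$ with the following property. There is an $\varepsilon>0$ such that, for all $P,B_1,\ldots,B_e\in\Sym_n$ with $\|P-I\|<\varepsilon$, there are diagonal matrices $D_1,\ldots,D_e$ satisfying
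\[
N(P;B_1+D_1,\ldots,B_e+D_e)\le r .
\]
\end{definition}

Lemma \ref{lem:dictionary} shows that $M_e(n)\le N_e(n)$. The reason for the definition is the next result.

\begin{proposition}\label{prop:glue}
For all $e\ge1$, one has $N_{e+2}(n)\le n+M_e(n)\le n+N_e(n)$.
\end{proposition}

\begin{proof}
Let $A_1,\ldots,A_{e+2}\in\Sym_n$, and let $\eta>0$ be small. Since $I-\eta A_{e+1}>0$, there is an invertible matrix $W$ such that $WW^T=I-\eta A_{e+1}$ and $W^{-1}A_{e+2}W^{-T}$ is diagonal. Put
\[
B_j=W^{-1}A_jW^{-T}\qquad\text{and}\qquad P=I+2\eta B_{e+1}.
\]
As $\|W^{-1}\|^2=\|(I-\eta A_{e+1})^{-1}\|$ stays bounded for $\eta\to0$, we may fix $\eta$ so that $\|P-I\|<\varepsilon$, with $\varepsilon$ as in Definition \ref{def:M}. We obtain $r\le M_e(n)$ vectors $v_i$ such that $P=\sum v_iv_i^T$ and such that the span of the $v_iv_i^T$ contains $B_j+D_j$ for $j\le e$, where $D_j$ is diagonal.

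Let $v_{r+1},\ldots,v_{r+n}$ be the standard basis of $\RR^n$. The $r+n$ matrices $v_iv_i^T$ have sum $P+I$. Their span contains $P$ and all diagonal matrices, and so it contains $B_1,\ldots,B_{e+2}$. Since $W(P+I)W^T=2I$, the vectors $Wv_i/\sqrt2$ show that $N(I;A_1,\ldots,A_{e+2})\le r+n$.
\end{proof}

\section{Blocks of size two and a bound for $M_4(n)$}\label{sec:blocks}

In this section we construct $\lceil 5n/2\rceil$ tensors $a\otimes vv^T\in\RR^5\otimes\Sym_n$ whose sum is diagonal and whose tangent spaces span $\RR^5\otimes\Sym_n$. The computation of the span is the one in Terracini's lemma. Passing from an open set of tensors to all tensors is in the spirit of \cite{BT}, and small blocks also underlie the bounds in \cite{BM}.

Fix the following vectors of $\RR^2$:
\[
u_1=(1,0),\quad u_2=(0,1),\quad u_3=(-1,-1),\quad u_4=(1,2),\quad u_5=(1,-3).
\]

\begin{definition}
A \emph{block of size two} is a tuple $(a_1,\ldots,a_5)$ of vectors in $\RR^5$ such that $a_3+2a_4-3a_5=0$. A \emph{block of size one} is any triple of vectors in $\RR^5$.
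\end{definition}

The equation says that the five $2\times2$ components of $\sum a_i\otimes u_iu_i^T$ are diagonal. The blocks of a given size form a vector space, so it makes sense to speak of general blocks.

\begin{lemma}\label{lem:blocks}
Let $a$ be a general block of size two.
\begin{itemize}
\item[(a)] If $a'$ is another general block of size two, then the tensors $a_i\otimes u_i\otimes x$ and $a_i'\otimes y\otimes u_i$, where $x,y\in\RR^2$, span $\RR^5\otimes\RR^2\otimes\RR^2$.
\item[(b)] If $a'$ is a general block of size one, then the tensors $a_i\otimes u_i$ and $a'_j\otimes y$, where $y\in\RR^2$, span $\RR^5\otimes\RR^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Both conditions are Zariski open, so one example of each is enough. Let $b_1,b_2,b_3,c,c'$ be a basis of $\RR^5$, and set
\[
a_1=b_1+c+\tfrac45b_3,\quad a_2=b_2+c+\tfrac25b_3,\quad a_3=b_3,\quad a_4=c,\quad a_5=\tfrac13(b_3+2c).
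\]
Writing $t_i=a_i\otimes u_i$, one checks that
\[
b_1\otimes u_1=t_1+\tfrac35(t_3-t_4-t_5)\qquad\text{and}\qquad
b_2\otimes u_2=t_2+\tfrac1{10}(t_3-2t_4+3t_5).
\]
Hence $\cA=\langle t_1,\ldots,t_5\rangle$ is spanned by $b_1\otimes u_1$, $b_2\otimes u_2$, $b_3\otimes u_3$, $t_4$ and $t_5$.

For (b), take $a'=(b_1-b_2,b_3,c')$. Modulo these three vectors, $\cA$ maps onto $\langle b_1,c\rangle\otimes\RR^2$, as required.

For (a), let $g_{ij}=2$ if $i=j$ and $g_{ij}=1$ otherwise, where $1\le i,j\le3$. Define $a'$ by the same formulas as $a$, with $b_j'=\sum_i g_{ij}b_i$ and $c'$ in place of $b_j$ and $c$. The ambient space has dimension $20$. Thus it suffices to show that a relation
\[
\sum_{i=1}^3 b_i\otimes u_i\otimes x_i+\sum_{i=4}^5 a_i\otimes u_i\otimes x_i
+\sum_{j=1}^3 b'_j\otimes y_j\otimes u_j+\sum_{j=4}^5 a'_j\otimes y_j\otimes u_j=0
\]
forces all $x_i,y_j\in\RR^2$ to vanish. The coefficients of $c$ and $c'$ give $x_4=x_5=y_4=y_5=0$. The coefficient of $b_i$ then gives
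\[
u_i\otimes x_i+\sum_{j=1}^3 g_{ij}\,y_j\otimes u_j=0 .
\]
Applying $\det(u_i,\cdot)$ to the first factor, we get $\sum_j g_{ij}\det(u_i,y_j)u_j=0$. The only relation among $u_1,u_2,u_3$ is $u_1+u_2+u_3=0$. Therefore $z_i=g_{ij}\det(u_i,y_j)$ does not depend on $j$, and
\[
\sum_{i=1}^3 z_i/g_{ij}=\det(u_1+u_2+u_3,\,y_j)=0\qquad\text{for } j=1,2,3 .
\]
The matrix $(1/g_{ij})$ has eigenvalues $\frac52,-\frac12,-\frac12$. So all $z_i$ vanish, hence all $y_j$, and hence all $x_i$.
\end{proof}

\begin{theorem}\label{thm:M4}
One has $M_4(n)\le\lceil 5n/2\rceil$.
\end{theorem}

\begin{proof}
Put $r=\lceil 5n/2\rceil$, and consider the map
\[
\Phi:(\RR^5\times\RR^n)^r\to\RR^5\otimes\Sym_n,\qquad (a_i,v_i)_i\mapsto\sum_i a_i\otimes v_iv_i^T .
\]
The image of its differential is spanned by the spaces $\RR^5\otimes v_iv_i^T$ and the tensors $a_i\otimes(v_ix^T+xv_i^T)$ with $x\in\RR^n$.

Write $\RR^n=\bigoplus U_\alpha$ as a sum of $\lfloor n/2\rfloor$ coordinate planes and, if $n$ is odd, one coordinate line. To each plane assign a block of size two and the vectors $u_1,\ldots,u_5$ of that plane. To the line assign a block of size one and three copies of its unit vector. This gives $r$ pairs $(a_i,v_i)$, and their image $(G_0,\ldots,G_4)$ under $\Phi$ consists of diagonal matrices.

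The tuple in which every vector equals $(1,0,0,0,0)$ is a block. Thus we can choose the blocks so that all $a_i$ have positive first coordinate and Lemma \ref{lem:blocks} applies to any two blocks. The differential of $\Phi$ is then onto. Indeed, the spaces $\RR^5\otimes v_iv_i^T$ give all entries in the positions $U_\alpha\times U_\alpha$. For $\alpha\ne\beta$, move the vectors $v_i\in U_\alpha$ in the directions of $U_\beta$, and vice versa. To first order this changes only the positions $U_\alpha\times U_\beta$ and their transposes, and by Lemma \ref{lem:blocks} it gives all entries there.

The diagonal matrix $G_0$ is positive definite. Replacing each $v_i$ by $G_0^{-1/2}v_i$, we may assume $G_0=I$. By the implicit function theorem, every point near $(I,G_1,\ldots,G_4)$ is the image of $r$ pairs in which the $a_i$ still have positive first coordinate. Rescaling the $v_i$, we can make these coordinates equal to $1$. Hence there is an $\varepsilon>0$ such that
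\[
N(P;G_1+\delta B_1,\ldots,G_4+\delta B_4)\le r
\]
whenever $\|P-I\|<\varepsilon$ and $\|\delta B_j\|<\varepsilon$ for all $j$. Given the $B_j$, choose such a $\delta>0$ and take $D_j=G_j/\delta$.
\end{proof}

\begin{corollary}\label{cor:main}
If $d\ne 2,4$, then $N_d(n)\le\lceil(d+1)n/2\rceil$.
\end{corollary}

\begin{proof}
Clearly $N_1(n)=n$. Proposition \ref{prop:glue} and Theorem \ref{thm:M4} give $N_6(n)\le\lceil 7n/2\rceil$. The remaining cases follow from $N_{d+2}(n)\le n+N_d(n)$.
\end{proof}

\section{Isotropic subspaces and a criterion for small extensions}\label{sec:criterion}

We now consider three symmetric matrices $B,Z,C$, which we arrange as
\begin{equation}\label{eq:H}
H=\begin{pmatrix}B&Z\\ Z&C\end{pmatrix}.
\end{equation}
The following fact about block Hankel matrices is well known. We include a proof since the number of terms matters.

\begin{lemma}\label{lem:hankel}
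If $H$ is positive semidefinite of rank $r$, then $H=\sum_{j=1}^r\xi_j\xi_j^T\otimes v_jv_j^T$ with unit vectors $\xi_j\in\RR^2$ and vectors $v_j\in\RR^n$.
\end{lemma}

\begin{proof}
There are $n\times r$ matrices $F,G$ with $B=FF^T$, $C=GG^T$ and $Z=FG^T=GF^T$. Put $L=F+iG$. Then $LL^*=B+C$ is real, positive semidefinite and of rank at most $r$. Write it as $RR^T$ with $R$ real of size $n\times r$. It follows that $L=RW$ for a unitary matrix $W$.

The matrix $W^TW$ is symmetric and unitary, so its real and imaginary parts are commuting symmetric matrices. Thus $W^TW=O\Lambda^2O^T$, where $O$ is real orthogonal and $\Lambda=\diag(e^{i\theta_j})$. The unitary matrix $W'=WO\Lambda^{-1}$ satisfies $W'^TW'=I$, and so it is real. Let $v_j$ be the columns of $RW'$. Since $LO=RW'\Lambda$, the columns of $FO$ and $GO$ are $(\cos\theta_j)v_j$ and $(\sin\theta_j)v_j$, respectively. Take $\xi_j=(\cos\theta_j,\sin\theta_j)$.
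\end{proof}

Combining this with Wedderburn's rank reduction \cite{W} gives our criterion.

\begin{proposition}\label{prop:criterion}
Assume $H>0$, and let $G_{ab}$, $1\le a,b\le2$, be the $n\times n$ blocks of $H^{-1}$. If $w_1,\ldots,w_s\in\RR^n$ are nonzero and satisfy
\[
w_i^TG_{ab}w_j=0\qquad\text{for all } a,b \text{ and all } i\ne j,
\]
then $N(B+C;\,B-C,\,Z)\le 2n-s$.
\end{proposition}

\begin{proof}
Let $U$ be the $2n\times2s$ matrix with columns $(w_i,0)$ and $(0,w_i)$. Then $U^TH^{-1}U$ is the direct sum of the positive definite $2\times2$ matrices $\gamma_i=(w_i^TG_{ab}w_i)_{a,b}$. Consider
\[
H'=H-U(U^TH^{-1}U)^{-1}U^T=H-\sum_{i=1}^s\gamma_i^{-1}\otimes w_iw_i^T .
\]
The first expression shows that $H^{-1/2}H'H^{-1/2}$ is an orthogonal projection of rank $2n-2s$. The second shows that $H'$ has the form \eqref{eq:H} with symmetric blocks. Applying Lemma \ref{lem:hankel} to $H'$, we write $H$ as a sum of $2n-s$ terms $\alpha_j\otimes v_jv_j^T$, where each $\alpha_j$ is nonzero and positive semidefinite. Hence $B,Z,C$ lie in the span of the $v_jv_j^T$, and $B+C=\sum(\operatorname{tr}\alpha_j)v_jv_j^T$ has positive coefficients.
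\end{proof}

\begin{corollary}\label{cor:pairs}
One has $N_2(n)\le\lfloor 5n/3\rfloor$.
\end{corollary}

\begin{proof}
Given $A_1,A_2$, put $B=\frac12I+\eta A_1$, $C=\frac12I-\eta A_1$ and $Z=\eta A_2$, where $\eta>0$ is so small that $H>0$. Start with $W_1=\RR^n$. If $W_i\ne0$, restrict the forms $G_{11}>0$ and $G_{22}$ to $W_i$, and let $w_i\in W_i$ be an eigenvector of the second with respect to the first. Set
\[
W_{i+1}=\{w\in W_i \;:\; w^TG_{11}w_i=w^TG_{12}w_i=w^TG_{21}w_i=0\}.
\]
By the choice of $w_i$, we also have $w^TG_{22}w_i=0$ for $w\in W_{i+1}$. The dimension drops by at most three in each step, so we obtain at least $\lceil n/3\rceil$ vectors as in Proposition \ref{prop:criterion}.
\end{proof}

In order to reach $s\approx n/2$ we use isotropic subspaces. Let $M$ be any $n\times n$ matrix, and write $M=S+K$ with $S$ symmetric and $K$ skew-symmetric. A subspace $W\subset\RR^n$ is \emph{isotropic} for $M$ if $w^TMw'=0$ for all $w,w'\in W$. The \emph{signature function} of $M$ is
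\[
\sigma_M(\tau)=\sign(S+i\tau K),\qquad \tau\ge0,
\]
where the signature of a Hermitian matrix is the number of its positive eigenvalues minus the number of its negative ones. Up to a change of variable, this is the Levine--Tristram signature \cite{L,T}. For complex sesquilinear forms, isotropic subspaces are described in such terms by Li and Sze \cite{LS}. We need a real version. The reduction in the first half of its proof is standard (cf.\ \cite{Mi}).

\begin{lemma}\label{lem:isotropic}
Assume that $S$ is invertible and that $|\sigma_M(\tau)|\le\Sigma$ for all but finitely many $\tau\ge0$. Then $M$ has an isotropic subspace of dimension at least $(n-9\Sigma)/2$.
\end{lemma}

\begin{proof}
The operator $L=S^{-1}K$ is skew-adjoint with respect to $S$. Suppose $V\ne0$ is an $L$-invariant subspace on which $S$ vanishes, and let $V^\perp$ be its $S$-orthogonal space. Both $S$ and $K$ vanish on $V\times V^\perp$, so they induce forms on $V^\perp/V$. Whenever $S+i\tau K$ is nonsingular, the induced Hermitian form has the same signature. Moreover, the preimage in $V^\perp$ of an isotropic subspace is isotropic. By induction on $n$, we may assume that there is no such $V$.

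Then $S$ is nondegenerate on every invariant subspace, since its radical there is again invariant. Hence $\RR^n$ is an orthogonal sum, for both $S$ and $K$, of minimal invariant subspaces. These are lines or planes. On a line we have $K=0$. On a plane $S$ is definite, because otherwise its two null lines would be invariant. Thus, in a suitable basis of the $j$-th plane,
\[
M=\epsilon_j\begin{pmatrix}1&\kappa_j\\-\kappa_j&1\end{pmatrix},\qquad \epsilon_j=\pm1,\quad\kappa_j>0 .
\]
This plane contributes $2\epsilon_j$ to $\sigma_M(\tau)$ if $\tau<1/\kappa_j$, and $0$ if $\tau>1/\kappa_j$. Two planes with the same $\kappa$ have the same sign, since otherwise the diagonal in their sum would be a subspace $V$ as above. For the same reason, $S$ has the same sign on all the lines. Taking $\tau$ large, we see that there are at most $\Sigma$ lines.

Number the planes so that $\kappa_1\le\kappa_2\le\cdots$, and put $s_j=\epsilon_1+\cdots+\epsilon_j$ and $s_0=0$. If $j$ is the last index with a given value of $\kappa$, then $2s_j$ is a difference of two general values of $\sigma_M$, so $|s_j|\le\Sigma$. Between such indices $s_j$ is monotone, and thus $|s_j|\le\Sigma$ for all $j$. Group the planes according to the half-integer $(s_{j-1}+s_j)/2$. There are at most $2\Sigma$ groups. Within a group the signs alternate, and hence the $\kappa_j$ are strictly increasing.

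Consider a group of $m$ planes, renumbered $1,\ldots,m$. The numbers $c_j=\prod_{l\ne j}(\kappa_j-\kappa_l)^{-1}$ alternate in sign, and $\sum c_jh(\kappa_j)=0$ for every polynomial $h$ of degree at most $m-2$. To polynomials $f,g$ of degree at most $\lfloor (m-3)/2\rfloor$ associate the vector whose $j$-th component is $\sqrt{|c_j|}\,(f(\kappa_j),g(\kappa_j))$. The value of $M$ on two such vectors is
\[
\pm\sum_{j=1}^m c_j\big(f_1f_2+g_1g_2+x(f_1g_2-g_1f_2)\big)\big|_{x=\kappa_j}=0 .
\]
So they form an isotropic subspace of dimension $2\lfloor(m-1)/2\rfloor\ge m-2$. The sum of these subspaces over all groups has dimension at least $(n-\Sigma)/2-4\Sigma$.
\end{proof}

The next theorem says that free diagonals are enough to make the signature function small. Its proof takes up Section \ref{sec:proof}.

\begin{theorem}\label{thm:signature}
There is an absolute constant $c$ with the following property. Let $n\ge2$, and let $P,X,Y\in\Sym_n$ with $P>0$. Then there are diagonal matrices $D,E$ and numbers $\eta,t>0$ such that, for
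\[
B=P+\eta Y+E,\qquad C=P-\eta Y-E,\qquad Z=t(D+tX),
\]
the matrix $H$ in \eqref{eq:H} is positive definite, $Z$ is invertible, and $M=t(CZ^{-1}B-Z)$ has invertible symmetric part and satisfies
\[
|\sigma_M(\tau)|\le c\sqrt{n\log n}\qquad\text{for all }\tau\ge0 .
\]
\end{theorem}

\begin{corollary}\label{cor:four}
For $n\ge2$, one has
\[
M_2(n)\le\tfrac32n+\tfrac92c\sqrt{n\log n}\qquad\text{and}\qquad N_4(n)\le\tfrac52n+\tfrac92c\sqrt{n\log n}.
\]
\end{corollary}

\begin{proof}
Use the notation of Theorem \ref{thm:signature} and Proposition \ref{prop:criterion}. The equations $BG_{12}+ZG_{22}=0$ and $ZG_{12}+CG_{22}=I$ give $(Z-CZ^{-1}B)G_{12}=I$. Thus $M$ is invertible, and $G_{12}=-tM^{-1}$.

By Lemma \ref{lem:isotropic}, $M$ has an isotropic subspace $W$ of dimension $s\ge(n-9c\sqrt{n\log n})/2$. Since $(Mw)^TM^{-1}(Mw')=w'^TMw$, the space $MW$ is isotropic for $G_{12}$ and for $G_{21}=G_{12}^T$. It has a basis that is orthogonal for both of the positive definite forms $G_{11}$ and $G_{22}$. Proposition \ref{prop:criterion} now yields
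\[
N(P;\,X+D/t,\,Y+E/\eta)\le 2n-s .
\]
This proves the first bound, and the second follows from Proposition \ref{prop:glue}.
\end{proof}

\section{The proof of Theorem \ref{thm:signature}}\label{sec:proof}

Let $4\delta$ be the least eigenvalue of $P$, and fix $\eta>0$ with $\|\eta Y\|\le\delta$. We regard a pair $\omega=(D,E)$ of diagonal matrices as a point of $\RR^{2n}$. We choose it at random, with independent coordinates. The entries of $D$ are uniform on $[-2,-1]\cup[1,2]$, and those of $E$ are uniform on $[-\delta,\delta]$. If $|t|$ is small, then, for all $\omega$ in this range, $D+tX$ is invertible and $H>0$.

The matrix of the theorem is
\[
M_t(\omega)=C(D+tX)^{-1}B-t^2(D+tX).
\]
This is a rational function of $(\omega,t)$, which we also consider for $t\le0$ and for $\omega$ outside the given range. Denote its symmetric and skew-symmetric parts by $S_t$ and $K_t$, and its signature function by $\sigma_t(\omega,\tau)$. We will use three properties. First,
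\begin{equation}\label{eq:flip}
M_{t}(-D,E)=-M_{-t}(D,E).
\end{equation}
Second, as $D+tX$ is symmetric, for $\lambda>0$ we have
\begin{equation}\label{eq:scale}
S_0(\lambda D,E)=\lambda^{-1}S_0(D,E)\qquad\text{and}\qquad K_t(\lambda D,E)=\lambda^{-1}K_{t/\lambda}(D,E).
\end{equation}
Third, for fixed $D$ and $t$,
\begin{equation}\label{eq:large}
M_t(D,\lambda I)=-\lambda^2(D+tX)^{-1}+O(\lambda)\qquad\text{as }\lambda\to\infty .
\end{equation}

If the sign of $t$ did not matter, then \eqref{eq:flip} would say that $\sigma_t(\omega,\tau)$ has a symmetric distribution. The difficulty is that $K_t$ may have many eigenvalues that tend to zero with $t$. We have to follow $\tau$ through all the corresponding scales.

The entries of $K_t$ lie in the discrete valuation ring $\cO=\RR(\omega)[t]_{(t)}$. By the normal form for alternating matrices over a principal ideal domain, there is a $V=V(\omega,t)\in GL_n(\cO)$ with
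\[
V^TK_tV=\diag(J_0,\,tJ_1,\,\ldots,\,t^qJ_q,\,0).
\]
Here $J_\nu$ is a direct sum of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, of total size $n_\nu\ge0$. We give the final zero block the index $q+1$. For $0\le\nu\le q+1$, let $S^{(\nu)}$ be the principal submatrix of $V(\omega,0)^TS_0V(\omega,0)$ on the blocks $\nu,\ldots,q+1$. For $\nu\le q$ and $\rho\in\RR$, put
\[
Q_\nu(\omega,\rho)=S^{(\nu)}+i\rho\,\diag(J_\nu,0)\qquad\text{and}\qquad f_\nu(\omega,\rho)=\det Q_\nu(\omega,\rho).
\]
The empty matrix has determinant $1$ and signature $0$.

\begin{lemma}\label{lem:nonzero}
The following rational functions of $\omega$ are not identically zero:
\begin{itemize}
\item[(a)] $\det S^{(\nu)}$, for $0\le\nu\le q+1$;
\item[(b)] $f_\nu(\omega,\rho)$, for $0\le\nu\le q$ and any fixed $\rho>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:large} with $D=I$ and $t=0$, the matrix $S_0$ is negative definite on a nonempty open subset of $\RR^{2n}$. At a general point of that subset each $S^{(\nu)}$ is negative definite, which proves (a). The same limit shows that $S_0+i\rho K_0$ is nonsingular for general $\omega$. This is (b) for $\nu=0$.

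Let $\nu\ge1$, and put $m=\sum_{\mu<\nu}n_\mu$ and $a=\sum_{\mu<\nu}(\nu-\mu)n_\mu$. In the matrix $V^T(S_0+i\rho t^{-\nu}K_t)V$, multiply the rows of each block $\mu<\nu$ by $t^{\nu-\mu}$. Letting $t\to0$, we find for general $\omega$ that
\[
g_\nu(\omega,\rho):=\lim_{t\to0}\,t^a\det(S_0+i\rho t^{-\nu}K_t)=\pm\,\frac{\rho^m f_\nu(\omega,\rho)}{\det V(\omega,0)^2}.
\]
On the other hand, \eqref{eq:scale} gives
\[
g_\nu(\lambda D,E,\rho)=\lambda^{a-n}g_\nu(D,E,\lambda^{-\nu}\rho).
\]
Suppose $f_\nu(\cdot,\rho)$ vanishes identically for some $\rho>0$. Then, for general $\omega$, the polynomial $f_\nu(\omega,\cdot)$ has infinitely many roots $\lambda^{-\nu}\rho$. This is impossible, because $f_\nu(\omega,0)\neq0$ by (a).
\end{proof}

Call $\omega$ \emph{good} if $V$ is defined and invertible at $(\omega,0)$ and all $S^{(\nu)}$ are nonsingular. Almost every $\omega$ is good. Order the set
\[
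\cT=\{0,\ldots,q\}\times(0,\infty)
\]
lexicographically. The point $(\nu,\rho)$ stands for the value $\tau=\rho|t|^{-\nu}$. We say that it is \emph{critical} for $\omega$ if $f_\nu(\omega,\rho)=0$. Since $f_\nu$ has degree at most $n_\nu$ in $\rho$, a good $\omega$ has at most $n$ critical points.

The expected number of critical points in a subset defines a measure on $\cT$ of mass at most $n$. By Lemma \ref{lem:nonzero}(b), it has no atoms. Hence we can choose a nonempty set of at most $5n$ \emph{cut points} that divides $\cT$ into closed intervals $\Gamma$, each of mass at most $1/4$. In particular, each $\Gamma$ contains a critical point with probability at most $1/4$.

For small $t\ne0$, the map $(\nu,\rho)\mapsto\rho|t|^{-\nu}$ preserves the order of the cut points. Their images divide $[0,\infty)$ into closed intervals, and we write $\Gamma_t$ for the one that corresponds to $\Gamma$.

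\begin{lemma}\label{lem:limit}
Let $\omega$ be good. The following hold for all sufficiently small $t\neq0$ of either sign.
\begin{itemize}
\item[(a)] If a given point $(\nu,\rho)$ is not critical, then $\sigma_t(\omega,\rho|t|^{-\nu})=\sign Q_\nu(\omega,\rho)$.
\item[(b)] If $\Gamma$ contains no critical point, then $\sigma_t(\omega,\cdot)$ is constant on $\Gamma_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider any sequences $t_l\to0$, $t_l\neq 0$, and $\tau_l\ge0$. After passing to a subsequence, the $t_l$ have constant sign, and each $\tau_l|t_l|^\mu$ converges in $[0,\infty]$. Let $\nu\le q$ be the least index for which the limit is finite, and call this limit $\rho$. If there is no such index, put $\nu=q+1$ and $\rho=0$. We examine
\[
V^T(S_{t_l}+i\tau_lK_{t_l})V=V^TS_{t_l}V+i\diag(\tau_lJ_0,\,\tau_lt_lJ_1,\,\ldots,\,\tau_lt_l^qJ_q,\,0).
\]
The first summand converges. On the blocks $\mu<\nu$, half of the eigenvalues of the second summand tend to $+\infty$ and half tend to $-\infty$. So, for large $l$, the principal submatrix on these blocks is invertible and has signature zero, and its inverse tends to zero. Its Schur complement therefore tends to $S^{(\nu)}$ if $\rho=0$, and to one of $Q_\nu(\omega,\pm\rho)$ if $\rho>0$. The last two matrices are complex conjugates, so they have the same eigenvalues. If the limit is nonsingular, then $S_{t_l}+i\tau_lK_{t_l}$ is nonsingular for large $l$ and has the signature of the limit. Taking $\tau_l=\rho|t_l|^{-\nu}$ gives (a).

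For (b), let $\tau_l\in\Gamma_{t_l}$. Then either $\rho=0$ or $(\nu,\rho)\in\Gamma$, and in both cases the limit is nonsingular. It follows that, for small $t$, the matrix $S_t+i\tau K_t$ is nonsingular for every $\tau\in\Gamma_t$. Thus its signature is constant there.
\end{proof}

We will use McDiarmid's inequality \cite{Mc}. It states that if a function $F$ of $m$ independent random variables changes by at most $b$ when one variable is changed, then each of the events $F-\mathbb EF\ge x$ and $F-\mathbb EF\le-x$ has probability at most $\exp(-2x^2/(mb^2))$, for every $x>0$.

\begin{proof}[Proof of Theorem \ref{thm:signature}]
For each interval $\Gamma$, choose a cut point $(\nu,\rho)$ that is an endpoint of $\Gamma$, and put $\xi_\Gamma(\omega)=\sign Q_\nu(\omega,\rho)$. Almost surely, this point is critical neither for $(D,E)$ nor for $(-D,E)$. Lemma \ref{lem:limit}(a) and \eqref{eq:flip} then give
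\[
\xi_\Gamma(-D,E)=-\xi_\Gamma(D,E).
\]
Since $D$ and $-D$ have the same distribution, each of the events $\xi_\Gamma\le0$ and $\xi_\Gamma\ge0$ has probability at least $1/2$. Consider the random variables
\[
F^+_{\Gamma,t}(\omega)=\max_{\tau\in\Gamma_t}\sigma_t(\omega,\tau)\qquad\text{and}\qquad
F^-_{\Gamma,t}(\omega)=\max_{\tau\in\Gamma_t}\big(-\sigma_t(\omega,\tau)\big).
\]
They are semialgebraic, and hence measurable. With probability at least $1/4$, we have $\xi_\Gamma\le0$ and $\Gamma$ contains no critical point. In that event, Lemma \ref{lem:limit} shows that $F^+_{\Gamma,t}(\omega)\le0$ for all small $t$. The same reasoning applies to $F^-_{\Gamma,t}$. By Fatou's lemma, we can fix a small $t>0$ such that each of these at most $10n+2$ variables $F$ satisfies
\begin{equation}\label{eq:median}
\Pr(F\le0)\ge 1/5 .
\end{equation}

Changing one entry of $D$ changes each of $D+tX$ and $(D+tX)^{-1}$ by a matrix of rank at most one. Changing one entry of $E$ does the same to $B$ and $C$. In either case $M_t$ changes by a matrix of rank at most two, and so
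\[
S_t+i\tau K_t=\tfrac12\big((1+i\tau)M_t+(1-i\tau)M_t^T\big)
\]
changes by a matrix of rank at most four, for every $\tau$. Hence $F$ changes by at most $8$. McDiarmid's inequality gives the bound $\exp(-x^2/(64n))$ for each tail of $F$. Comparing the lower tail with \eqref{eq:median}, we get $\mathbb EF\le8\sqrt{n\log5}$. Using the upper tail with $x=8\sqrt{n\log(24n)}$, we conclude that, with probability at least $1/2$, all the variables $F$ are at most
\[
8\sqrt{n\log5}+8\sqrt{n\log(24n)}\ \le\ c\sqrt{n\log n}.
\]
The intervals $\Gamma_t$ cover $[0,\infty)$, so this bounds $|\sigma_t(\omega,\tau)|$ for all $\tau\ge0$.

Finally, \eqref{eq:large} shows that $\det S_t$ is a nonzero rational function of $\omega$ for our fixed $t$. Thus $S_t$ is almost surely invertible, and some $\omega$ has all the required properties.
\end{proof}

\section{Examples and connections}\label{sec:examples}

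We first return to quadratic forms.

\begin{proof}[Proof of Theorem \ref{geomThm}]
The case $k=1$ is clear. Otherwise, let $P,A_1,\ldots,A_{k-1}$ be the matrices of a basis of $\mathcal L$ that begins with $q$. The least possible $r$ is $N(P;A_1,\ldots,A_{k-1})$, which is at most $N_{k-1}(n)$ by Lemma \ref{lem:dictionary}. Apply Corollaries \ref{cor:main}, \ref{cor:pairs} and \ref{cor:four}.
\end{proof}

\begin{example}
For three matrices, the first bound of Lemma \ref{lem:lower} equals $2n-4+12/(n+3)$. Hence $2n-3\le N_3(n)\le2n$ for all $n$. For two matrices, the bounds of Theorem \ref{pairThm} agree when $n=4$. Thus every pair of symmetric $4\times4$ matrices has a commuting extension of size $6$, and some pairs have no smaller one.
\end{example}

The assumption of a definite member cannot simply be dropped, even if one no longer asks that $q=\sum\ell_i^2$.

\begin{example}\label{ex:indefinite}
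Let $n=4m$, with variables $x,y\in\RR^{2m}$, and consider
\[
q_0=\sum_{i=1}^{2m}x_iy_i,\qquad q_1=\sum_{i=1}^m x_ix_{m+i},\qquad q_2=\sum_{i=1}^m x_i^2 .
\]
The pencil $\langle q_1,q_2\rangle$ has $m$ Jordan blocks of size two with the same eigenvalue, so it has tensor rank $3m$ \cite{J}. Suppose that the three associated bilinear forms are combinations of $r$ products $\ell_i(x,y)\ell_i'(x',y')$. We use the standard substitution method. The $y$-parts of the $\ell_i$ span a space of dimension $2m$, so a linear substitution $y=Lx$ makes $2m$ of the products vanish. The resulting form $x\cdot y'+Lx\cdot x'$ still involves all of $y'$, and a substitution for $y'$ removes $2m$ further products. Neither step changes $q_1$ or $q_2$. Hence $r\ge7m=7n/4$, which exceeds the bound $5n/3$ of Theorem \ref{geomThm}.
\end{example}

Our arguments for $d\ge 3$ depend on the diagonals that a pencil makes available in Proposition \ref{prop:glue}. For a pair of matrices there is no pencil to spare, and one case of Problem \ref{prob} remains.

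\begin{question}
Is $N_2(n)=\frac32n+o(n)$?
\end{question}

The error term in Theorem \ref{mainThm}(b) comes from the random choice in Section \ref{sec:proof}, and we have no reason to believe that it is needed.

\begin{question}
Is $N_4(n)\le\lceil 5n/2\rceil$? For $d\ge3$ and large $n$, is $N_d(n)$ the least integer allowed by the first bound of Lemma \ref{lem:lower}?
\end{question}

\end{document}
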